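\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[A two-point estimate and multiplicity one]{A two-point estimate for mean curvature flows with bounded mean curvature and Morse index}
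\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Han's theorem that a closed embedded mean curvature flow in $\IR^{n+1}$, $n\ge3$, with bounded mean curvature and Morse index converges smoothly, with multiplicity one, outside a set of Minkowski dimension at most $n-7$. Multiplicity one comes directly from a differential inequality for a two-point function. No sheeting theorem or Harnack inequality is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $M^n$ be a closed manifold and let $\bx:M\times[0,T)\to\IR^{n+1}$ be a smooth family of embeddings solving the mean curvature flow equation
\begin{equation}\label{mcf}
\partial_t\bx=-H\bn .
\end{equation}
We write $M_t=\bx(M,t)$, and $\bn$, $A=d\bn$, $H=\tr A$ for its unit normal, second fundamental form and mean curvature. By Huisken \cite{Hui84}, the flow continues past $T$ as long as $|A|$ stays bounded. The extension problem asks whether a bound on $H$ is enough.

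For surfaces the answer is yes, by Li and Wang \cite{LW19}. The difficulty is to exclude blow-up limits of higher multiplicity. Bamler and Kleiner \cite{BK23} later excluded them with no assumption on $H$, and Sun, Wang and Xue \cite{SWX26} found another proof for tangent flows at the first singular time. For $n\ge7$, Stolarski \cite{Sto23} showed that some of the singular flows of Vel\'azquez \cite{Vel94} have bounded mean curvature.

Han \cite{Han25} treated all $n\geq3$ under a bound on $\mathrm{index}(M_t)$, the Morse index of the quadratic form $\int_{M_t}(|\nabla f|^2-|A|^2f^2)$. In this paper we give a simpler proof of his result.

\begin{theorem}[Han \cite{Han25}]\label{main}
Let $n\ge3$, and let $\{M_t\}_{0\le t<T}$ be a closed smooth embedded mean curvature flow in $\IR^{n+1}$ such that
\begin{equation}\label{hyp}
|H|\le\Lambda\quad\text{and}\quad\mathrm{index}(M_t)\le I\qquad\text{for all }t\in[0,T).
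\end{equation}
Then there is a smooth embedded hypersurface $M_T$, not necessarily complete, for which the following hold with $\CS=\overline{M_T}\setminus M_T$.
\begin{enumerate}
\item As $t\to T$, $M_t\to M_T$ smoothly and with multiplicity one in $\IR^{n+1}\setminus\CS$.
\item The upper Minkowski dimension of $\CS$ is at most $n-7$. If $n\le6$, then $\CS=\emptyset$ and the flow extends smoothly past $T$.
\item If $x_0\in\CS$ and $t_i\to T$, then a subsequence of $(T-t_i)^{-1/2}(M_{t_i}-x_0)$ converges with multiplicity one to a stable minimal cone.
\end{enumerate}
\end{theorem}

\begin{remark}
In (3) the convergence holds as varifolds and is smooth on the regular part of the cone, whose singular set has Hausdorff dimension at most $n-7$. We obtain multiplicity one for blow-ups with arbitrary centers and scales; see Theorem \ref{blowup}.
\end{remark}

Han's proof follows the strategy of \cite{LW19}. It first obtains smooth convergence with multiplicity, from a version of the Schoen--Simon sheeting theorem \cite{SS81} for bounded mean curvature and a two-sided pseudolocality theorem. It then uses a thick--thin decomposition, a choice of good times and a parabolic Harnack inequality to turn the gap between sheets into a positive solution of the linearized rescaled flow. This contradicts the instability of shrinkers.

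We prove multiplicity one first, before anything is known about the regularity of the limits. Consider
\[
\sigma(x,t)=\sup_{y\in M_t\setminus\{x\}}\frac{\psi(\theta)}{|y-x|^{2/3}},
\]
where $\theta$ is the angle between the chord $y-x$ and the normal line at $x$, and $\psi$ is a fixed profile equal to $1$ near $\theta=0$. Thus $\sigma$ is large where another sheet lies close by. For a suitable $\psi$, a calculation in a two-dimensional plane gives
\begin{equation}\label{key}
(\partial_t-\Delta)\sigma\le C_0(n)|A|^{8/3}
\end{equation}
on every closed embedded flow. Since $8/3<n$, the right-hand side is controlled under \eqref{hyp} by the integral estimate of Schoen, Simon and Yau \cite{SSY75}. Huisken's monotonicity formula then gives a scale-invariant bound for $\int\sigma$, which rules out multiple sheets. What remains is the classical regularity theory in multiplicity one.

Two-point functions were used for this flow by Huisken \cite{Hui98}, Andrews \cite{And12} and Brendle \cite{Bre15}, and we treat $\sigma$ as Brendle treats the inscribed radius. The idea of integrating a differential inequality for the separation of sheets against the backward heat kernel is due to Bamler and Kleiner \cite{BK23}. Their inequality holds where the flow splits into sheets, and it corresponds to the case of small $\theta$ in \eqref{key}. Han and Wang \cite{HW26} extended that method to flows with bounded $\int|A|^n$, whose tangent flows they had shown to have smooth support, and they outline a variant using tangent balls. Niu \cite{Niu26} combined the inscribed radius with finite index for hypersurfaces of constant mean curvature. To our knowledge the new point here is the angular weight. It makes \eqref{key} hold everywhere, with a right-hand side that does not involve $\sigma$. The last steps adapt the slicing argument of \cite{SS81}, Federer's dimension reduction \cite{Fer70} and the covering argument of Cheeger and Naber \cite{CN13}; we include their proofs.

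\medskip
\noindent\textbf{Structure of this paper:} Section \ref{sec2} states the classical results that we use. Section \ref{sec3} proves \eqref{key} and the integral bound for $\sigma$. Section \ref{sec4} applies this bound to blow-up limits and proves Theorem \ref{main}.

\section{Preliminaries}\label{sec2}
Throughout, $M_t$ is a flow as in Theorem \ref{main}. Since it is closed, $T<\infty$. Balls are open balls of $\IR^{n+1}$, and $B_r=B_r(0)$. Unless stated otherwise, $C$ depends only on $n,\Lambda,I,T$ and $M_0$.

\subsection{Integral varifolds}
Let $V$ be an integral $n$-varifold in $\IR^{n+1}$ with generalized mean curvature bounded by $\Lambda$. It is determined by its weight measure $\mu_V$. We use the following facts from \cite{All72,Sim83}.
\begin{itemize}
\item[(V1)] The ratio $\Theta_V(x,r)=e^{\Lambda r}\mu_V(B_r(x))/(\omega_nr^n)$ is nondecreasing in $r$, and is at least $1$ if $x\in\spt V$.
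\item[(V2)] A sequence of such varifolds with locally bounded mass subconverges to such a varifold. By (V1), the supports converge locally in the Hausdorff sense.
\item[(V3)] The tangent cones at $x\in\spt V$, that is, the limits of $r_i^{-1}(V-x)$ with $r_i\to0$, are stationary cones. At $\mu_V$-almost every $x$ the tangent cone is a hyperplane, counted with the multiplicity of $V$ at $x$.
\item[(V4)] If $V$ is stationary and $r^{-n}\mu_V(B_r(x))$ is constant in $r$, then $V$ is a cone with vertex $x$. A cone with vertices $0$ and $x\ne0$ is translation invariant along $\IR x$. So is every tangent cone at $x$ of a cone with vertex $0$.
\end{itemize}
We also use Almgren's stratification theorem (see \cite{Whi97}).
\begin{itemize}
\item[(V5)] If $V$ is stationary, the points of $\spt V$ at which no tangent cone is invariant along a $(k+1)$-dimensional subspace form a set of Hausdorff dimension at most $k$.
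\end{itemize}

\subsection{Stability and index}
A smooth hypersurface $\Sigma$, minimal or not, is called \emph{stable} in an open set $U$ if
\[
Q(f):=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)\ge0
\]
for all Lipschitz $f$ with compact support in $\Sigma\cap U$. Functions with disjoint supports are $Q$-orthogonal. Hence \emph{$M_t$ cannot be unstable in each of $I+1$ disjoint open sets}, and neither can its rescalings. This is all that we need from the index bound.

\begin{lemma}[Simons \cite{Sim68}]\label{simons}
Let $2\le k\le6$. A $k$-dimensional minimal cone in $\IR^{k+1}$ which is smooth, embedded and stable away from the origin is a hyperplane.
\end{lemma}

\subsection{Mean curvature flow}
Put $\Box=\partial_t-\Delta$. Along \eqref{mcf} we have \cite{Hui84}
\begin{equation}\label{evol}
\Box\bx=0,\qquad\Box\bn=|A|^2\bn,\qquad\Box H=|A|^2H,\qquad\partial_t\,d\mu=-H^2d\mu .
\end{equation}
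In particular, for $\phi\in C^1(\IR^{n+1})$,
\begin{equation}\label{slow}
\Big|\frac{d}{dt}\int_{M_t}\phi\Big|\le\int_{M_t}\big(\Lambda|D\phi|+\Lambda^2|\phi|\big).
\end{equation}

Let $\Phi_{x_0,\tau}(x)=(4\pi\tau)^{-n/2}e^{-|x-x_0|^2/4\tau}$. Huisken's monotonicity formula \cite{Hui90}, in its pointwise form \cite{Eck04}, says that $(\partial_t+\Delta-H^2)\Phi_{x_0,t_0-t}\le0$ along the flow. So if $u\ge0$ is locally Lipschitz on $M\times[0,T)$, $f$ is continuous and $\Box u\le f$ in the sense of distributions, then for $t_1<\min\{t_0,T\}$
\begin{equation}\label{mono}
\int_{M_{t_1}}u\,\Phi_{x_0,t_0-t_1}\le\int_{M_0}u\,\Phi_{x_0,t_0}+\int_0^{t_1}\!\!\int_{M_t}f\,\Phi_{x_0,t_0-t}\,dt .
\end{equation}
Taking $u=1$ gives, for all $x_0$, all $\tau,r>0$ and all $t<T$,
\begin{equation}\label{area}
\int_{M_t}\Phi_{x_0,\tau}\le C,\qquad\CH^n(M_t\cap B_r(x_0))\le Cr^n .
\end{equation}

We use White's local regularity theorem \cite{Whi05} (see also \cite[Chapter 5]{Eck04}), combined with the interior estimates of Ecker and Huisken \cite{EH91}, in the following form. By monotonicity, its hypothesis also bounds the Gaussian ratios at all smaller scales.

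\begin{lemma}\label{white}
There is $\varepsilon_0(n)>0$ with the following property. Let $\{\Sigma_s\}_{-2\delta^2\le s\le0}$ be a closed smooth embedded mean curvature flow with
\[
\int_{\Sigma_s}\Phi_{y,\delta^2}\le1+\varepsilon_0\qquad\text{for all }y\in B_\delta(x),\ s\in[-2\delta^2,-\delta^2].
\]
Then $|\nabla^kA|\le C(n,k)\delta^{-k-1}$ on $\Sigma_0\cap B_{\delta/4}(x)$ for every $k\ge0$.
\end{lemma}

\section{Separation estimate for mean curvature flow}\label{sec3}
In this section we define $\sigma$ and bound its integral. We first fix the profile. Set
\[
p=\tfrac23,\qquad\theta_0=\tfrac1{40}.
\]
Choose a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,\theta_0]$ and $\chi=1$ on $[2\theta_0,\infty)$, and solve
\[
\psi''=-4\chi\psi,\qquad\psi(0)=1,\quad\psi'(0)=0 .
\]
Then $\psi=1$ on $[0,\theta_0]$, and $\psi$ is nonincreasing up to its first zero $\theta_1$. As $\psi''=-4\psi$ beyond $2\theta_0$, we have $\theta_1\le\frac\pi4+\frac1{20}<\arccos\frac23$. Thus
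\begin{equation}\label{profile}
\psi\ge0,\quad\psi'\le0,\quad\psi''\ge-4\psi,\quad(\psi,\psi')\ne(0,0),\quad\cos\theta\ge\tfrac23\qquad\text{on }[0,\theta_1].
\end{equation}
We cut $\psi$ off smoothly just beyond $\theta_1$, so that $\psi\le0$ on $[\theta_1,\frac\pi2]$ and $\psi=0$ on $[\frac\pi3,\frac\pi2]$.

\begin{definition}
For nonzero $z,\nu\in\IR^{n+1}$, let $\theta\in[0,\frac\pi2]$ be the angle between the lines $\IR z$ and $\IR\nu$, and put $F(z,\nu)=|z|^{-p}\psi(\theta)$. Put $F(0,\nu)=0$. On a closed embedded hypersurface $\Sigma$ define
\[
\sigma(x)=\max_{y\in\Sigma}F\big(y-x,\bn(x)\big)\ge0 .
\]
\end{definition}
The function $F$ is smooth where $z\ne0$, because $\psi$ is constant near $0$ and near $\frac\pi2$.

\begin{theorem}[Separation estimate]\label{sep}
For all $t\in[0,T)$, $x_0\in\IR^{n+1}$ and $0<r\le1$,
\[
\int_{M_t\cap B_r(x_0)}\sigma\le Cr^{n-2/3}.
\]
\end{theorem}

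\subsection{A two-point inequality}
The first ingredient does not use \eqref{hyp}.

\begin{proposition}\label{twopoint}
Along any closed smooth embedded mean curvature flow, $\sigma$ is locally Lipschitz on $M\times[0,T)$, and $\Box\sigma\le C_0(n)|A|^{8/3}$ in the sense of distributions.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to the Hessian of $F$.}
Regard $G(x,y,t)=F(y-x,\bn(x))$ as a function on $M\times M\times[0,T)$. It is smooth off the diagonal because the flow is embedded. It vanishes near the diagonal, where chords are almost tangent. So $\sigma$ is the maximum of a compact smooth family of functions, and is therefore locally Lipschitz and semiconvex. By Alexandrov's theorem \cite[Chapter 6]{EG92}, $\sigma$ is twice differentiable almost everywhere, and the singular part of its distributional Hessian is nonnegative. It thus suffices to prove the inequality at a point $(x,t)$, $t>0$, of twice differentiability.

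If $\sigma(x,t)=0$, this point is a minimum and $\Box\sigma\le0$. Otherwise let $y\ne x$ attain the maximum and put $z=y-x$. The corresponding angle satisfies $\theta<\theta_1$. Both sides of the inequality scale in the same way, so we may assume $|z|=1$.

Let $\{e_i\}$ and $\{f_i\}$ be any orthonormal bases of $T_xM_t$ and $T_yM_t$. The nonnegative function $\sigma-G$ vanishes at $(x,y,t)$. Hence
\[
\partial_t\sigma=\partial_tG,\qquad
\Delta\sigma\ge\sum_i\frac{d^2}{ds^2}\Big|_{s=0}G\big(\exp_x(se_i),\exp_y(sf_i),t\big).
\]
Subtract and apply the chain rule. The terms containing first derivatives of $F$ add up to
\[
D_zF\cdot\big(\Box\bx(y)-\Box\bx(x)\big)+D_\nu F\cdot\Box\bn(x).
\]
This vanishes by \eqref{evol}, since $F$ is homogeneous of degree zero in $\nu$. We are left with
\begin{equation}\label{hess}
\Box\sigma\le-\sum_iD^2F(\xi_i,\xi_i),\qquad\xi_i=(f_i-e_i,\,Ae_i).
\end{equation}

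\textbf{Step 2. Choice of the bases.}
Write $z=\cos\theta\,\nu+\sin\theta\,e_1$ with $\nu=\pm\bn(x)$ and a unit vector $e_1\in T_xM_t$, and complete $e_1$ to a basis $\{e_i\}$. Put $w=-\sin\theta\,\nu+\cos\theta\,e_1$, so that $e_1=\sin\theta\,z+\cos\theta\,w$. By \eqref{profile} we can write
\[
p\psi(\theta)=m\cos\beta,\qquad-\psi'(\theta)=m\sin\beta,
\]
where $0\le\beta\le\frac\pi2$ and $m\ge m_0>0$, with $m_0$ depending only on $\psi$. Then
\[
D_zF=-p\psi\,z+\psi'w=-m(\cos\beta\,z+\sin\beta\,w).
\]
This vector is normal to $M_t$ at $y$, because $y$ is a maximum point. So we may take
\[
f_1=-\sin\beta\,z+\cos\beta\,w,\qquad f_i=e_i\quad(i\ge2).
\]
With $\gamma=\frac12(\beta-\theta)$, the only difference that can be nonzero is
\[
v:=e_1-f_1=2\sin\tfrac{\theta+\beta}2\,(\cos\gamma\,z+\sin\gamma\,w).
\]

\textbf{Step 3. The main term has a sign.}
On the plane spanned by $z$ and $w$, the function $F(\cdot,\nu)$ is $r^{-p}\psi(\theta)$ in polar coordinates. Its Hessian at $z$, in the basis $(z,w)$, is
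\[
\begin{pmatrix}p(p+1)\psi&-(p+1)\psi'\\-(p+1)\psi'&\psi''-p\psi\end{pmatrix}
=(p+1)m\begin{pmatrix}\cos\beta&\sin\beta\\\sin\beta&-\cos\beta\end{pmatrix}
+\begin{pmatrix}0&0\\0&\psi''+p^2\psi\end{pmatrix}.
\]
Since $\beta-2\gamma=\theta$, it follows that
\[
D_z^2F(v,v)=|v|^2\big[(p+1)m\cos\theta+(\psi''+p^2\psi)\sin^2\gamma\big].
\]
By \eqref{profile} we have $(p+1)\cos\theta\ge\frac{10}9$ and $\psi''+p^2\psi\ge-\frac{32}9\psi=-\frac{16}3m\cos\beta$. Moreover $2\sin^2\gamma=1-\cos(\beta-\theta)\le1-\cos\beta\cos\theta$, so
\[
\cos\beta\sin^2\gamma\le\tfrac12\cos\beta\,(1-\cos\beta\cos\theta)\le\frac1{8\cos\theta}\le\frac3{16}.
\]
Therefore
\begin{equation}\label{good}
D_z^2F(v,v)\ge\big(\tfrac{10}9-1\big)m|v|^2\ge\tfrac19m_0|v|^2 .
\end{equation}

\textbf{Step 4. The curvature terms.}
If $\theta<\theta_0$, then $F=|z|^{-p}$ near $(z,\bn(x))$. The terms containing $A$ in \eqref{hess} vanish, and \eqref{good} gives $\Box\sigma\le0$. If $\theta\ge\theta_0$, then $|v|\ge2\sin(\theta_0/2)$. As $D^2F$ is bounded on pairs of unit vectors, \eqref{hess} and \eqref{good} give
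\[
\Box\sigma\le-c+C(n)\big(|A|+|A|^2\big)
\]
with an absolute constant $c>0$. By Young's inequality this is at most $C_0(n)|A|^{8/3}$.
\end{proof}

\subsection{Integral curvature estimates}
We repeat the argument of \cite{SSY75}, keeping the terms that involve $H$.

\begin{lemma}\label{ssy}
If $M_t$ is stable in $B_r(x)$ and $r^2\le T+1$, then
\[
\int_{M_t\cap B_{r/3}(x)}|A|^{8/3}\le C\int_{M_t\cap B_{r/2}(x)}\big(r^{-8/3}+|\nabla H|^2\big).
\]
\end{lemma}

\begin{proof}
At a point where $A\ne0$, diagonalize $A$ and put $X=\sum_{i\ne k}(\nabla_kA_{ii})^2$ and $Y=\sum_k(\nabla_kA_{kk})^2$. The Cauchy--Schwarz inequality gives $|\nabla|A||^2\le X+Y$, and the Codazzi equations give $|\nabla A|^2\ge3X+Y$. Since $\nabla_kA_{kk}=\nabla_kH-\sum_{i\ne k}\nabla_kA_{ii}$, we also have $Y\le n(X+|\nabla H|^2)$. Thus, almost everywhere,
\begin{equation}\label{kato}
|\nabla|A||^2\le\tfrac{n+1}2\big(|\nabla A|^2-|\nabla|A||^2\big)+n|\nabla H|^2 .
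\end{equation}

Let $\phi\in C_c^1(B_r(x))$. Multiply Simons' identity
\[
\tfrac12\Delta|A|^2=|\nabla A|^2+\langle A,\nabla^2H\rangle+H\tr A^3-|A|^4
\]
by $\phi^2$ and integrate by parts, using $\operatorname{div}A=\nabla H$. This gives
\[
\int\phi^2|\nabla A|^2+2\phi|A|\langle\nabla\phi,\nabla|A|\rangle
=\int\phi^2\big(|A|^4+|\nabla H|^2-H\tr A^3\big)+2\phi A(\nabla\phi,\nabla H).
\]
Stability, applied to $\phi|A|$, gives
\begin{equation}\label{stab}
\int\phi^2|A|^4\le\int\phi^2|\nabla|A||^2+2\phi|A|\langle\nabla\phi,\nabla|A|\rangle+|A|^2|\nabla\phi|^2 .
\end{equation}
Adding these, we get
\[
\int\phi^2\big(|\nabla A|^2-|\nabla|A||^2\big)\le2E,\qquad
E:=\int|A|^2|\nabla\phi|^2+\phi^2|\nabla H|^2+\Lambda\phi^2|A|^3 .
\]
By \eqref{kato} and \eqref{stab}, $\int\phi^2|A|^4\le C(n)E$. Take $\phi=\zeta^2$, where $0\le\zeta\le1$ is supported in $B_{r/2}(x)$, equals $1$ on $B_{r/3}(x)$ and has $|D\zeta|\le7/r$. Young's inequality yields
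\[
\int_{M_t\cap B_{r/3}(x)}|A|^4\le C(n)\int_{M_t\cap B_{r/2}(x)}\big(r^{-4}+\Lambda^4+|\nabla H|^2\big).
\]
The lemma follows because $|A|^{8/3}\le r^{-8/3}+r^{4/3}|A|^4$.
\end{proof}

To sum these estimates we use the stability radius, as in Song's work on minimal hypersurfaces \cite{Son23}.

\begin{proposition}\label{curv}
There is a constant $C_1$ such that, for all $t<T$, $x_0\in\IR^{n+1}$ and $0<\tau\le T+1$,
\[
\int_{M_t}|A|^{8/3}\,\Phi_{x_0,\tau}\le C_1\tau^{-4/3}+C_1\int_{M_t}|\nabla H|^2\,\Phi_{x_0,\tau}.
\]
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{x_0,\tau}$. For $x\in M_t$ let $\varrho(x)$ be the largest $r$ such that $M_t$ is stable in $B_r(x)$. The function $\varrho$ is positive and $1$-Lipschitz. For fixed $r$, a maximal disjoint family of balls $B_r(x)$ with $\varrho(x)<r$ has at most $I$ members, and the doubled balls cover $\{\varrho<r\}$. So $\CH^n(\{\varrho<r\})\le Cr^n$ by \eqref{area}. Since $n>8/3$,
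\[
\int_{\{\varrho<\sqrt\tau\}}\varrho^{-8/3}\,\Phi\le C\tau^{-n/2}\sum_{k\ge0}\big(2^{-k}\sqrt\tau\big)^{n-8/3}\le C\tau^{-4/3}.
\]
Now put
\[
\ell(x)=\min\Big\{\varrho(x),\ \frac{\tau}{\sqrt\tau+|x-x_0|}\Big\}\le\sqrt\tau .
\]
This function is also positive and $1$-Lipschitz. By the last estimate and \eqref{area},
\begin{equation}\label{ell}
\int_{M_t}\ell^{-8/3}\,\Phi\le C\tau^{-4/3}+\tau^{-4/3}\int_{M_t}\Big(1+\frac{|x-x_0|}{\sqrt\tau}\Big)^{8/3}\Phi\le C\tau^{-4/3}.
\end{equation}

Take a maximal disjoint family of balls $B_{\ell_j/8}(x_j)$ with $x_j\in M_t$ and $\ell_j=\ell(x_j)$. By the Lipschitz bound, the balls $B_{\ell_j/3}(x_j)$ cover $M_t$, and $\frac12\ell_j\le\ell\le\frac32\ell_j$ on $M_t\cap B_{\ell_j/2}(x_j)$. Comparing volumes, we see that each point of $M_t$ lies in at most $C(n)$ of the balls $B_{\ell_j/2}(x_j)$. On such a ball $|x-x_0|^2$ differs from $|x_j-x_0|^2$ by at most $2\tau$, so $\Phi$ varies by a factor of at most $e$. Apply Lemma \ref{ssy} in $B_{\ell_j}(x_j)$, multiply by $\Phi(x_j)$ and sum over $j$. We obtain
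\[
\int_{M_t}|A|^{8/3}\,\Phi\le C\int_{M_t}\big(\ell^{-8/3}+|\nabla H|^2\big)\Phi ,
\]
and \eqref{ell} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sep}}
\begin{proof}
Let $u=\sigma+KH^2$, where $2K=(C_0+1)C_1$. By Proposition \ref{twopoint} and \eqref{evol},
\[
\Box u\le C_0|A|^{8/3}+2K\Lambda^2|A|^2-2K|\nabla H|^2
\le(C_0+1)\big(|A|^{8/3}-C_1|\nabla H|^2\big)+C .
\]
Fix $t_1<T$ and apply \eqref{mono} with $t_0=t_1+r^2$. By Proposition \ref{curv} and \eqref{area}, and since $u$ is bounded on $M_0$,
\[
\int_{M_{t_1}}\sigma\,\Phi_{x_0,r^2}\le C+C\int_0^{t_1}(t_0-t)^{-4/3}\,dt\le Cr^{-2/3}.
\]
Finally, $\Phi_{x_0,r^2}\ge c(n)r^{-n}$ on $B_r(x_0)$.
\end{proof}

\section{Multiplicity-one convergence of blow-up sequences}\label{sec4}
In this section we describe all blow-up limits of the flow and deduce Theorem \ref{main}.

\begin{definition}
A \emph{blow-up sequence} is a sequence $\Sigma_i=r_i^{-1}(M_{t_i}-x_i)$ with $x_i\in\IR^{n+1}$, $t_i\to T$ and $r_i\to0$. Let $\CB$ be the set of varifold limits of blow-up sequences. For $V\in\CB$, let $\reg V$ be the set of points of $\spt V$ at which some tangent cone is a multiple of a hyperplane, and let $\sing V=\spt V\setminus\reg V$.
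\end{definition}

On $\Sigma_i$ we have $|H|\le\Lambda r_i$. By \eqref{area} and (V2), every blow-up sequence subconverges, and the elements of $\CB$ are stationary integral varifolds with uniformly bounded volume ratios. The set $\CB$ is invariant under translations and dilations, and it is closed by a diagonal argument. In particular it contains all tangent cones of its elements.

\begin{theorem}\label{blowup}
Let a blow-up sequence $\Sigma_i$ converge to $V\ne0$.
\begin{itemize}
\item[(a)] $V$ has multiplicity one.
\item[(b)] Near each point of $\reg V$, $V$ is a smooth embedded hypersurface and $\Sigma_i$ converges to it smoothly as a single graph.
\item[(c)] If $V$ is a cone, then $\reg V$ is stable.
\item[(d)] If $V$ is a cone invariant along a subspace of dimension $n-k$, where $1\le k\le6$, then $V$ is a hyperplane.
\end{itemize}
\end{theorem}

\subsection{Multiplicity one and smooth convergence}

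\begin{proof}[Proof of Theorem \ref{blowup}(a)]
Tangent cones of $V$ belong to $\CB$. So by (V3) we may assume that $V$ is a hyperplane $P=e^\perp$, $|e|=1$, with multiplicity $q$, and we must show that $q=1$. Let $\sigma_i$ be the function $\sigma$ of $\Sigma_i$. After scaling, Theorem \ref{sep} says that $\int_{\Sigma_i\cap B_1}\sigma_i\le C$. Fix $\varepsilon>0$ and set
\[
E_i=\big\{x\in\Sigma_i\cap B_1:\ |\langle x,e\rangle|<\varepsilon,\ |\langle\bn(x),e\rangle|>\cos\theta_0\big\}.
\]
Varifold convergence gives $\int_{E_i}|\langle\bn,e\rangle|\to q\omega_n$.

If two points of $E_i$ have the same orthogonal projection to $P$, the chord between them is parallel to $e$ and shorter than $2\varepsilon$. Then $\sigma_i\ge(2\varepsilon)^{-p}$ at both points. Hence the projection is injective on $E_i\cap\{\sigma_i<(2\varepsilon)^{-p}\}$, and the rest of $E_i$ has measure at most $C(2\varepsilon)^p$. The Jacobian of the projection is $|\langle\bn,e\rangle|$, so the area formula gives
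\[
q\omega_n\le\omega_n+C(2\varepsilon)^p .
\]
Letting $\varepsilon\to0$ proves that $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}(b)]
Let $x\in\reg V$. By (a), some tangent cone at $x$ is a hyperplane of multiplicity one, and its Gaussian integrals are at most $1$. Under a uniform bound on volume ratios, varifold convergence implies convergence of Gaussian integrals, locally uniformly in the center. So there is $\delta>0$ such that
\[
\int\Phi_{y,\delta^2}\,d\mu_V\le1+\tfrac13\varepsilon_0\qquad\text{for all }y\in B_\delta(x),
\]
and for large $i$ the same holds on $\Sigma_i$ with $\frac23\varepsilon_0$ in place of $\frac13\varepsilon_0$.

The flow $s\mapsto r_i^{-1}(M_{t_i+r_i^2s}-x_i)$ has $|H|\le\Lambda r_i$. By \eqref{slow} and \eqref{area}, these integrals change by at most $C(\delta)r_i$ for $s\in[-2\delta^2,0]$. Lemma \ref{white} therefore bounds the curvature of $\Sigma_i$ and all its derivatives in $B_{\delta/4}(x)$. Near $x$, $\Sigma_i$ is then a union of boundedly many graphs which subconverge smoothly, and $V$ is the sum of their limits. Since $V$ has density one at $x$, exactly one limit graph passes through $x$. This proves (b).
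\end{proof}

\subsection{Limit cones}

\begin{proof}[Proof of Theorem \ref{blowup}(c)]
Let the vertex be $0$. If $0\in\reg V$, then $V$ is a hyperplane. Otherwise suppose that $Q(f)<0$ for some $f$ with compact support in $\reg V$. This support lies in an annulus about $0$, so dilating $f$ gives $I+1$ such functions with disjoint supports. By (b), $\Sigma_i$ is then unstable in $I+1$ disjoint open sets for large $i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}(d)]
Write $V=\bC\times\IR^{n-k}$, where $\bC$ is a stationary $k$-dimensional cone in $\IR^{k+1}$. We use induction on $k$.

\textbf{Step 1. The case $k=1$.}
By (a), $\bC$ is a union of distinct rays $\IR_+v_1,\dots,\IR_+v_q$ of multiplicity one, with $|v_j|=1$. Among $I+1$ disjoint balls of radius $4$ centered on the axis $\{0\}\times\IR^{n-1}$, there is one in which $\Sigma_i$ is stable. After passing to a subsequence and translating, we may assume that it is $B_4$. Then $\int_{\Sigma_i\cap B_3}|A|^2\le C$ by \eqref{area}.

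Fix $0<\varepsilon<1$. Let $D\subset\IR^2$ be the closed disk of radius $\varepsilon$ about $0$, and let $U$ be the unit ball of $\IR^{n-1}$. For $y\in U$ put $\Gamma_y=\Sigma_i\cap(D\times\{y\})$. By (b), the convergence is smooth away from the axis. By Sard's theorem, for large $i$ and almost every $y$, $\Gamma_y$ is therefore a compact embedded $1$-manifold with exactly $q$ boundary points. These lie on $\partial D$ and tend to the points $\varepsilon v_j$ as $i\to\infty$. By \eqref{area}, $\Sigma_i\cap(D\times U)$ has measure at most $C\varepsilon$. The coarea formula and the Cauchy--Schwarz inequality give
\[
\int_U\int_{\Gamma_y}|A|\,d\CH^1dy\le\int_{\Sigma_i\cap(D\times U)}|A|\le C\sqrt\varepsilon .
\]
So for some such $y$, the normal $\bn$ varies by at most $C\sqrt\varepsilon$ along each arc of $\Gamma_y$. At the endpoint near $\varepsilon v_j$, it is close to a unit normal of $\IR v_j\times\IR^{n-1}$. Take $\varepsilon$ small and then $i$ large. It follows that each arc joins two opposite rays. Two such arcs would have alternating endpoints on $\partial D$, and would cross. Hence there is only one arc, and $\bC$ is a line.

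\textbf{Step 2. The case $2\le k\le6$.}
A tangent cone of $V$ at a point off $\{0\}\times\IR^{n-k}$ lies in $\CB$, and by (V4) it is invariant along a subspace of dimension $n-k+1$. By induction it is a hyperplane. So by (b), $\bC$ is smooth and embedded away from the origin. Apply (c) to $f(x)\zeta(y/R)$, where $f\in C_c^1(\bC\setminus\{0\})$ and $0\ne\zeta\in C_c^1(\IR^{n-k})$. Dividing by $R^{n-k}$ and letting $R\to\infty$ shows that $\bC\setminus\{0\}$ is stable. By Lemma \ref{simons}, $\bC$ is a hyperplane.
\end{proof}

\subsection{The limit at the final time}
By \eqref{slow}, the area measures of $M_t$ converge as $t\to T$. By (V2), $M_t$ therefore converges to an integral varifold $V_T$ with mean curvature bounded by $\Lambda$, and $M_t\to\spt V_T$ in the Hausdorff sense. Integrating \eqref{slow} for the rescaled flow, whose mean curvature is at most $\Lambda r_i$, gives the following fact (cf.\ Stolarski \cite{Sto25}).
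\begin{itemize}
\item[($*$)] If $r_i\to0$ and $t_i\in[T-r_i^2,T)$, then $r_i^{-1}(V_T-x_i)\to V$ if and only if $r_i^{-1}(M_{t_i}-x_i)\to V$. In particular, every such limit lies in $\CB$.
\end{itemize}

Let $M_T$ be the set of points of $\spt V_T$ having a neighborhood in which $M_t$ is, for $t$ near $T$, a single graph converging smoothly as $t\to T$. It is a smooth embedded hypersurface and is relatively open in $\spt V_T$. So $\CS:=\spt V_T\setminus M_T$ is compact.

\begin{lemma}\label{flat}
Suppose that $x_i\in\spt V_T$, $r_i\to0$, and $r_i^{-1}(V_T-x_i)$ converges to a multiple of a hyperplane $P$. Then $x_i\in M_T$ for large $i$.
\end{lemma}

\begin{proof}
By (V1), $0\in P$. By ($*$) and Theorem \ref{blowup}(b), $r_i^{-1}(M_{t_i}-x_i)$ converges smoothly to $P$ as a single graph, for \emph{every} choice of $t_i\in[T-r_i^2,T)$. Hence, once $i$ is large, all the slices $M_t$ with $t\in[T-r_i^2,T)$ are single graphs over $P$ in the cylinder of radius and half-height $r_i$ about $x_i$, with gradient at most $1$ and $|A|\le r_i^{-1}$. Their speed is bounded, so they converge uniformly as $t\to T$. By the interior estimates \cite{EH91}, they converge smoothly in a smaller cylinder.
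\end{proof}

We write $\Theta=\Theta_{V_T}$ for the monotone ratio in (V1).

\begin{lemma}\label{tube}
Let $n\ge7$ and $0<\eta<1$. There is $\delta\in(0,1)$ such that, for every ball $B_r(x)$ with $r\le\delta$, the set
\[
\big\{y\in\CS\cap B_r(x):\ \Theta(y,r/\delta)-\Theta(y,\delta r)\le\delta\big\}
\]
lies within distance $\eta r$ of some affine $(n-7)$-plane.
\end{lemma}

\begin{proof}
Suppose that this fails for $\delta_i\to0$ and balls of radii $r_i\le\delta_i$. In the corresponding sets we can choose points $y_i^0,\dots,y_i^{n-6}$, each at distance at least $\eta r_i$ from the affine span of the preceding ones. Along a subsequence, $r_i^{-1}(V_T-y_i^0)$ converges to some nonzero $V\in\CB$, and the points $r_i^{-1}(y_i^j-y_i^0)$ converge to affinely independent points $y^0=0,y^1,\dots,y^{n-6}$.

For fixed $0<a<b$, (V1) gives $0\le\Theta(y_i^j,br_i)-\Theta(y_i^j,ar_i)\le\delta_i$ for large $i$. So the volume ratios of $V$ about each $y^j$ are constant. By (V4), $V$ is a cone invariant along a subspace of dimension $n-6$, and by Theorem \ref{blowup}(d) it is a hyperplane. Since $y_i^0\in\CS$, this contradicts Lemma \ref{flat}.
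\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
\textbf{Step 1. Smooth convergence.}
By (V3) and Lemma \ref{flat}, $\mu_{V_T}$-almost every point lies in $M_T$. Thus $\overline{M_T}=\spt V_T$ and $\CS=\overline{M_T}\setminus M_T$. Statement (1) now follows from the definition of $M_T$ and the Hausdorff convergence of $M_t$.

\textbf{Step 2. Blow-up at a singular point.}
Let $x_0\in\CS$, $t_i\to T$ and $r_i=\sqrt{T-t_i}$. By (V3) and ($*$), a subsequence of $r_i^{-1}(M_{t_i}-x_0)$ converges to a tangent cone $V$ of $V_T$ at $x_0$. By Theorem \ref{blowup}, $V$ has multiplicity one, $\reg V$ is stable, and the convergence is smooth along $\reg V$.

If $n\le6$, then $V$ is a hyperplane by Theorem \ref{blowup}(d) with $k=n$, contrary to Lemma \ref{flat}. So in this case $\CS=\emptyset$. Then $|A|$ stays bounded by (1), and the flow extends past $T$ by \cite{Hui84}. If $n\ge7$, then Theorem \ref{blowup}(d) and (V5) show that $\sing V$ has Hausdorff dimension at most $n-7$. This proves (3), and also (2) for $n\le6$.

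\textbf{Step 3. Minkowski dimension for $n\ge7$.}
Fix $0<\eta<1$ and let $\delta$ be given by Lemma \ref{tube}. Call an integer $j\ge0$ \emph{bad} for $y\in\CS$ if
\[
\eta^j>\delta\qquad\text{or}\qquad\Theta(y,\eta^j/\delta)-\Theta(y,\delta\eta^j)>\delta .
\]
The function $\Theta(y,\cdot)$ is monotone and uniformly bounded on $(0,1]$, and the intervals $[\delta\eta^j,\eta^j/\delta]$ have bounded overlap. So each $y$ has at most $L$ bad integers, where $L$ depends on $\eta$ but not on $y$.

Fix $k\ge1$. For $J\subset\{0,\dots,k-1\}$, let $\CS_J$ be the set of points of $\CS$ whose bad integers less than $k$ form exactly the set $J$. It is empty unless $|J|\le L$, so at most $(k+1)^L$ of these sets are nonempty. Cover $\CS_J$ by $C$ balls of radius $1$ and refine the cover $k$ times, as follows. The part of $\CS_J$ in a ball of radius $\eta^j$ can always be covered by $C(n)\eta^{-n-1}$ balls of radius $\eta^{j+1}$. If $j\notin J$, then $C(n)\eta^{7-n}$ such balls suffice, by Lemma \ref{tube}. Altogether, $\CS$ is covered by at most
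\[
C(k+1)^L\,\eta^{-8L}\big(C(n)\eta^{7-n}\big)^k
\]
balls of radius $\eta^k$. Letting $k\to\infty$, we find that the upper Minkowski dimension of $\CS$ is at most
\[
n-7+\frac{\log C(n)}{\log(1/\eta)} .
\]
Letting $\eta\to0$ completes the proof of (2).
\end{proof}

\end{document}
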